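\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\area}{{\rm Area}}
\newcommand{\dist}{{\rm dist}}

\title[Least area of Riemannian polygons]{Centrally symmetric Riemannian polygons with at most twelve sides satisfy a sharp Besicovitch inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least area of a Riemannian $2n$-gon whose opposite sides are at distance at least one, with no conformal type prescribed. Naseer and Zwiebach argued that the answer is given by the extremal metric of the conformally regular polygon. We show that without a symmetry assumption the infimum is zero for every $n\ge 3$. For centrally symmetric polygons and $3\le n\le 6$, we prove that the least area is $2n/((n-2)\pi+4)$ and that the extremal polygon is unique. The centrally symmetric problem remains open for $n\ge 7$.
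\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By a \emph{Riemannian $2n$-gon} we mean a compact plane domain $P$, bounded by a piecewise smooth Jordan curve without cusps, together with a continuous Riemannian metric and a subdivision of $\partial P$ into $2n$ closed arcs. These arcs are the \emph{sides} $T_j$, $j\in\mathbb Z/2n$, numbered counterclockwise. We put
$$
\ell(P)=\min_j\dist(T_j,T_{j+n}).
$$
Besicovitch's inequality \cite{Bes} gives $\area(P)\ge\ell(P)^2$ for $n=2$.

For hexagons, the problem of least area appears in E.~Calabi's work on extremal isosystolic metrics \cite{Cal}. Three bands of shortest curves now cross each other, and the extremal metric is not expected to be flat. U.~Naseer and B.~Zwiebach \cite{NZ} posed the problem for all $n\ge3$. Using the convex programs of M.~Headrick and Zwiebach \cite{HZ}, they computed numerically the metric of least area in the conformal class of the regular polygon. They argued that this metric is also extremal among Riemannian metrics.

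Exact solutions with curvature are recent even within one conformal class. A.~Tamburelli \cite{Tam} solved Strebel's extremal length problem for the two bands of the Swiss cross. An extremal length computation of this kind concerns one conformal structure, while the Riemannian problem concerns all of them. As far as we know, no sharp inequality with variable conformal type was available for any $n\ge 3$.

\subsection{Results}
We say that $P$ is \emph{centrally symmetric} if it has an isometric involution carrying each $T_j$ onto $T_{j+n}$. Our main result is the following.

\begin{theorem}[Sharp area inequality]\label{thm:main}
Let $3\le n\le 6$. Every centrally symmetric Riemannian $2n$-gon $P$ satisfies
\begin{equation}\label{eq:main}
\area(P)\ge\frac{2n}{(n-2)\pi+4}\,\ell(P)^2 .
\end{equation}
Equality holds if and only if $P$ is homothetic to the polygon $P_n$ of \S\ref{subsec:model}.
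\end{theorem}

For hexagons the constant is $6/(\pi+4)=0.8401\ldots$. The proof uses only that the involution is conformal. Thus it covers all metrics in an $(n-1)$-dimensional family of conformal classes.

The symmetry assumption cannot be removed.

\begin{theorem}[Collapse without symmetry]\label{thm:collapse}
For every $n\ge3$, there are flat $2n$-gons $P$ with $\ell(P)\ge1$ and arbitrarily small area.
\end{theorem}

The polygon $P_n$ is conformally regular. Hence the statement of Naseer and Zwiebach is true for centrally symmetric polygons with at most twelve sides, and it is false for every $n\ge3$ if no symmetry is assumed.

\subsection{The extremal polygon}\label{subsec:model}
Put $\nu=n/2$ and $\gamma_j=\pi j/n$, and let $\theta\in\mathbb R/2\pi\mathbb Z$. We glue the \emph{cap}
\begin{equation}\label{eq:cap}
g_0=(\nu-1+\cos\phi)^2d\phi^2+\nu^2\sin^2\phi\,d\theta^2,\qquad 0\le\phi\le\pi/2,
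\end{equation}
along its \emph{equator} $\phi=\pi/2$ to the flat end
$$
g_0=dr^2+\nu^2r^2d\theta^2,\qquad r\ge1 .
$$
With radial arclength and $\theta$ as polar coordinates, this is a continuous metric on the plane. On the part $|\theta-\gamma_j|\le\pi/n$ of the flat end, we have Euclidean coordinates
$$
x_j+iy_j=re^{i\nu(\theta-\gamma_j)} .
$$
The polygon $P_n$ is the union of the cap and the $2n$ \emph{corners}
$$
C_j=\{r\ge1,\ 0\le x_j\le1,\ 0\le y_j\le1\}.
$$
Each corner is a unit square with a quarter disc removed, and $(x_{j+1},y_{j+1})=(y_j,-x_j)$ on $C_j$. The sides of $P_n$ are $S_j=\{x_j=1,\ |y_j|\le1\}$. The half-turn $\theta\mapsto\theta+\pi$ makes $P_n$ centrally symmetric. We put
\begin{equation}\label{eq:area}
\begin{split}
L_n&=\pi(\nu-1)+2,\\
A_n&=\area(P_n)=2\pi\nu\left(\nu-\tfrac12\right)+2n\left(1-\tfrac\pi4\right)=nL_n .
\end{split}
\end{equation}
The constant in \eqref{eq:main} is $n/L_n=n^2/A_n$.

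The metrics \eqref{eq:cap} are of the kind familiar from Tannery surfaces (cf.\ Chapter 4 of \cite{Besse}) and generalized Luneburg lenses. For $\nu=2$, the cap is the dome in Tamburelli's solution \cite{Tam}.

\subsection{Polygons with many sides}
We do not prove \eqref{eq:main} for $n\ge7$. In that range, $P_n$ shows that the optimal constant is at most $n/L_n$. Pu's averaging argument \cite{Pu}, applied to the half great circles of a hemisphere conformal to $P$, shows that it is at least $2/\pi$. The restriction $n\le6$ enters our proof only through Proposition \ref{prop:Q}.

\subsection{Plan of this paper}
In \S2, we construct $n$ bands of shortest curves in $P_n$ and show that they cover $P_n$ uniformly and isotropically. In \S3, we give weights to the bands and deform the conformal structure of $P_n$ according to the weights. A degree argument shows that this produces a test system for every centrally symmetric polygon, so that we never have to find the extremal metric of an irregular conformal class. In \S4, we bound the energies of these test systems. The theorems are proved in \S5.

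\subsection*{Notation}
We write $dA$ for the area form of $g_0$. Vectors $a\in\mathbb R^n$ are indexed by $\mathbb Z/n$, and $\bar a=\frac1n\sum_ja_j$. Unless otherwise stated, sums over $j$ have $n$ terms. On the cap, we put
$$
t=\cos\phi,\qquad b=\frac{1-t}{1+t}.
$$

\section{Bands in the model polygon}

\subsection{Calibrations and stream functions}
As in \cite{HZ} and \cite{Tam}, we describe a band by a calibration and a transverse measure. Let $(\omega_1,\omega_2)$ be the orthonormal coframe which equals $((\nu-1+t)d\phi,\ \nu\sin\phi\,d\theta)$ on the cap and $(dr,\ \nu r\,d\theta)$ on the corners.

For $0<\phi<\pi/2$, let $\psi(\alpha)$ be the continuous argument of $\cos\alpha+it\sin\alpha$ with $\psi(0)=0$. Then
\begin{equation}\label{eq:psi}
\psi-\alpha=\arg(1+be^{-2i\alpha}),\qquad e^{2i\psi}=M(e^{2i\alpha}),\qquad M(w)=\frac{w+b}{1+bw}.
\end{equation}
The function
$$
\Theta(\alpha)=\frac{(\nu-1)\psi(\alpha)+\alpha}{\nu}
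$$
is an odd increasing diffeomorphism of $\mathbb R$ with $\Theta(\alpha+\pi)=\Theta(\alpha)+\pi$. On the cap, we define $\alpha_j$ and $m_j$ by
\begin{equation}\label{eq:alpha}
\Theta(\alpha_j)=\theta-\gamma_j,\qquad m_j=\frac1{n\Theta'(\alpha_j)} .
\end{equation}
On $C_{j-1}\cup C_j$, we put $\alpha_j=\nu(\theta-\gamma_j)$. On $C_{j+n-1}\cup C_{j+n}$, we put $\alpha_j=\pi+\nu(\theta-\gamma_{j+n})$. We set $m_j=1/2$ on these four corners, and $m_j=\alpha_j=0$ on the others. Finally, let $w_j=e^{2i\alpha_j}$. Both $m_j$ and $w_j$ depend only on $j$ modulo $n$ and are invariant under the half-turn.

\begin{lemma}[Bands]\label{lem:bands}
We have $\ell(P_n)=L_n$. Furthermore, there are Lipschitz functions $h_j$ on $P_n$ such that
\begin{equation}\label{eq:dh}
dh_j=m_j(\sin\alpha_j\,\omega_1+\cos\alpha_j\,\omega_2)
\end{equation}
almost everywhere, $h_j=1/2$ on $S_{j+1}\cup\dots\cup S_{j+n-1}$, and $h_j=-1/2$ on $S_{j+n+1}\cup\dots\cup S_{j+2n-1}$.
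\end{lemma}

\begin{proof}
We abbreviate $\alpha=\alpha_j$. On the cap, put
$$
h_j=\tfrac12\sin\phi\sin\alpha,\qquad
H_j=(\nu-1)\arctan(\tan\phi\cos\alpha)+\sin\phi\cos\alpha .
$$
Let $D=1-\sin^2\phi\sin^2\alpha=t^2+\sin^2\phi\cos^2\alpha$ and $N=1+(\nu-1)t/D$. We have $\partial_\alpha\psi=t/D$ and $\partial_\phi\psi=-\sin\phi\sin\alpha\cos\alpha/D$. Hence \eqref{eq:alpha} gives $m_j=1/(2N)$ and
$$
N\,d\alpha=\nu\,d\theta+(\nu-1)\frac{\sin\phi\sin\alpha\cos\alpha}{D}\,d\phi .
$$
It follows that
\begin{align*}
2N\,dh_j&=\sin\alpha\Bigl(tN+(\nu-1)\frac{\sin^2\phi\cos^2\alpha}{D}\Bigr)d\phi+\cos\alpha\,\omega_2
=\sin\alpha\,\omega_1+\cos\alpha\,\omega_2,\\
dH_j&=\Bigl(\frac{\nu-1}{D}+t\Bigr)\cos\alpha\,d\phi-N\sin\phi\sin\alpha\,d\alpha
=\cos\alpha\,\omega_1-\sin\alpha\,\omega_2 .
\end{align*}
In particular, both functions extend to Lipschitz functions on the closed cap.

As $t\to0$, the function $\psi$ tends to $0$ on $(-\pi/2,\pi/2)$ and to $\pi$ on $(\pi/2,3\pi/2)$. Therefore the boundary values on the equator are
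\begin{align*}
(h_j,H_j)&=\bigl(\tfrac12y_j,\ \tfrac\pi2(\nu-1)+x_j\bigr)&&\text{for }|\theta-\gamma_j|\le\pi/n,\\
(h_j,H_j)&=-\bigl(\tfrac12y_{j+n},\ \tfrac\pi2(\nu-1)+x_{j+n}\bigr)&&\text{for }|\theta-\gamma_{j+n}|\le\pi/n .
\end{align*}
On the two remaining arcs, $\alpha$ tends to $\pm\pi/2$, and so $h_j=\pm1/2$.

We extend $h_j$ and $H_j$ by the displayed formulas to the four corners along $S_j$ and $S_{j+n}$. On the other corners, we extend them to be independent of $r$. The extensions are Lipschitz, and $h_j$ has the required properties. Radial projection of the flat end to the equator does not increase length, so $|dH_j|\le1$ on $P_n$. Since $H_j=L_n/2$ on $S_j$ and $H_j=-L_n/2$ on $S_{j+n}$, these sides are at distance at least $L_n$. The two meridians $\theta=\gamma_j$ and $\theta=\gamma_{j+n}$ form a path of length $L_n$ between them.
\end{proof}

\subsection{Uniformity and isotropy}
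On the cap, the numbers $m_j$ are the masses of a Clark measure of a finite Blaschke product (cf.\ \cite{Clark}). This yields the following identities.

\begin{lemma}[Moments]\label{lem:moments}
Almost everywhere on $P_n$, we have $\sum_jm_j=1$ and $\sum_jm_jw_j=0$.
\end{lemma}

\begin{proof}
On $C_j$, the only nonzero masses are $m_j=m_{j+1}=1/2$, and $w_{j+1}=-w_j$.

On the cap, let $B(w)=w^2M(w)^{n-2}$ and $\zeta=e^{2in\theta}$. By \eqref{eq:psi}, $B(e^{2i\alpha})=e^{2in\Theta(\alpha)}$. Thus $w_1,\dots,w_n$ are the $n$ solutions of $B(w)=\zeta$, and $m_j=\zeta/(w_jB'(w_j))$. For $l=0,1$, consider
$$
\frac{\zeta\,dw}{w^{l+1}(B(w)-\zeta)} .
$$
This form is regular at infinity and has residue $m_jw_j^{-l}$ at $w_j$. Since $B$ has a double zero at the origin, the residue there is $-1$ for $l=0$ and $0$ for $l=1$. The residue theorem and complex conjugation give the lemma.
\end{proof}

\section{Conformal structures associated to weights}

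\subsection{The deformation}
For $a\in\mathbb R^n$, we define
\begin{equation}\label{eq:Q}
\begin{gathered}
\mu_0=\sum_ja_jm_j,\qquad \mu_1=\sum_ja_jm_jw_j,\\
Q(a)=\int_{P_n}\Bigl(\mu_0^2-\frac12|\mu_1|^2\Bigr)dA .
\end{gathered}
\end{equation}
Suppose that all $a_j\ge0$, and fix $\eta>0$. The function $z=\mu_1/(\mu_0+\eta)$ satisfies $|z|\le1$. We define a measurable metric $g_a$ on $P_n$ by giving its norm on the $g_0$-unit covectors:
\begin{equation}\label{eq:ga}
|\sin\alpha\,\omega_1+\cos\alpha\,\omega_2|_a^2=\sqrt{1+|z|^2}-{\rm Re}(\bar z e^{2i\alpha}).
\end{equation}
This quadratic form has eigenvalues $\sqrt{1+|z|^2}\pm|z|$. Hence $g_a$ has area form $dA$, and its dilatation relative to $g_0$ is at most $1+\sqrt2$. The metric $g_a$ is invariant under the half-turn. Because $\eta>0$, it depends continuously on $a$ at almost every point. When all $a_j$ are equal, $g_a=g_0$ by Lemma \ref{lem:moments}.

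\begin{lemma}[Energy]\label{lem:energy}
If all $a_j\ge0$, then
$$
\int_{P_n}\Bigl(\sum_ja_j|dh_j|_a\Bigr)^2dA\le Q(a)+\frac{\eta^2}{2}A_n .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:dh}, \eqref{eq:ga} and the Cauchy--Schwarz inequality with weights $a_jm_j$,
\begin{align*}
\Bigl(\sum_ja_j|dh_j|_a\Bigr)^2
&\le\mu_0\Bigl(\mu_0\sqrt{1+|z|^2}-{\rm Re}(\bar z\mu_1)\Bigr)\\
&\le\mu_0^2+\tfrac12|\mu_0z|^2-{\rm Re}(\mu_0\bar z\mu_1)\\
&=\mu_0^2-\tfrac12|\mu_1|^2+\tfrac12|\mu_0z-\mu_1|^2 .
\end{align*}
Since $|\mu_0z-\mu_1|=\eta|z|\le\eta$, the lemma follows.
\end{proof}

\subsection{Adapted maps}
Let $P$ be a Riemannian $2n$-gon with metric $g$. We call an orientation-preserving quasiconformal homeomorphism $F:P_n\to P$ \emph{adapted to $a$} if it is conformal from $g_a$ to $g$, and $F(S_j)\subset T_j$ for every $j\in\mathbb Z/2n$ with $a_j>0$. In this case $F^*g=Jg_a$ almost everywhere, where $\int J\,dA=\area(P)$.

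\begin{lemma}[Length and area]\label{lem:length}
If $F$ is adapted to $a$, then
$$
n\bar a\,\ell(P)\le\int_{P_n}\sqrt J\,\sum_ja_j|dh_j|_a\,dA .
$$
\end{lemma}

\begin{proof}
For $a_j>0$, put $u_j=\min\{\dist(\cdot,T_{j+n}),\ell(P)\}\circ F$. This function is continuous and belongs to $W^{1,2}$, and $|du_j|_a\le\sqrt J$ almost everywhere. It equals $\ell(P)$ on $S_j$ and $0$ on $S_{j+n}$. By Lemma \ref{lem:bands}, $h_j$ increases by $1$ along $S_j$ and is constant on every side other than $S_j$ and $S_{j+n}$. Stokes' theorem gives
$$
\ell(P)=\int_{\partial P_n}u_j\,dh_j=\int_{P_n}du_j\wedge dh_j\le\int_{P_n}\sqrt J\,|dh_j|_a\,dA .
$$
We multiply by $a_j$ and sum over $j$.
\end{proof}

\subsection{Existence of adapted maps}
We use the measurable Riemann mapping theorem in the following form (see \cite{AB} and \cite{LV}). A measurable conformal structure of bounded dilatation on the closed unit disc is uniformized by a unique quasiconformal self-map fixing $0$ and $1$. If a sequence of such structures has uniformly bounded dilatation and converges almost everywhere, then the uniformizing maps converge uniformly to that of the limit. This applies to our polygons, since they are bi-Lipschitz equivalent to the disc.

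\begin{proposition}[Choice of weights]\label{prop:degree}
Let $P$ be a centrally symmetric Riemannian $2n$-gon and $\eta>0$. Then there are $a\in[0,\infty)^n$ with $\bar a\ge1/2$ and a map $F:P_n\to P$ adapted to $a$.
\end{proposition}

\begin{proof}
The involution of $P$ preserves orientation. Hence we can uniformize $P$ by a map $\Psi$ onto the closed unit disc under which it becomes the rotation by $\pi$. The lengths $\tau_j$ of the arcs $\Psi(T_j)$ satisfy $\tau_{j+n}=\tau_j$ and $\sum_j\tau_j=\pi$.

Let $\Phi_a$ be the uniformizing map of $(P_n,g_a)$ which sends the pole $\phi=0$ to $0$ and the initial point of $S_0$ to $1$. It conjugates the half-turn to the rotation by $\pi$. Thus $\Phi_a(S_j)$ is the arc with arguments in $[v_j,v_{j+1}]$, where
$$
v_0=0,\qquad v_j<v_{j+1},\qquad v_{j+n}=v_j+\pi\qquad(j\in\mathbb Z).
$$
The numbers $v_j=v_j(a)$ are continuous in $a$.

We now allow the sides of weight zero to shrink. For $\xi$ in the simplex $\Delta=\{\xi\in[0,\infty)^n\mid\sum_j\xi_j=n\}$, put
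$$
a_j=\max\{\xi_j-\tfrac12,0\},\qquad\lambda_j=\min\{2\xi_j,1\}.
$$
Then $\bar a\ge1/2$, and $\lambda_j=1$ for at least one $j$. Define
$$
v_j'=\sum_{p=0}^{n-1}\lambda_{j+p}\,v_{j+p}(a)\prod_{l=0}^{p-1}(1-\lambda_{j+l}).
$$
Since $\prod_j(1-\lambda_j)=0$, this is a convex combination of $v_j,\dots,v_{j+n-1}$, and
$$
v_j'=\lambda_jv_j+(1-\lambda_j)v_{j+1}',\qquad v'_{j+n}=v'_j+\pi .
$$
In particular, $v_j\le v_j'\le v_{j+1}'$. We obtain the following.
\begin{itemize}
\item[(1)] If $a_j>0$, then $\lambda_j=1$, and hence $[v_j,v_{j+1}]\subset[v_j',v_{j+1}']$.
\item[(2)] If $\xi_j=0$, then $v_j'=v_{j+1}'$.
\end{itemize}

By (2), the continuous map
$$
\Delta\ni\xi\mapsto\frac n\pi\,(v_{j+1}'-v_j')_j\in\Delta
$$
sends each face into itself. The straight line homotopy to the identity preserves $\partial\Delta$, so this map has degree one and is surjective. Choose $\xi$ with $v_{j+1}'-v_j'=\tau_j$ for all $j$. After composing $\Psi$ with a rotation, $\Psi(T_j)$ is the arc $[v_j',v_{j+1}']$. By (1), $F=\Psi^{-1}\circ\Phi_a$ is adapted to $a$.
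\end{proof}

\section{The quadratic form $Q$}

We write $\hat a_k=\frac1n\sum_ja_je^{-2ik\gamma_j}$ for $k\in\mathbb Z$. This sequence has period $n$, and $\hat a_0=\bar a$ and $|\hat a_{-k}|=|\hat a_k|$. This section is devoted to the following estimate.

\begin{proposition}[Equal weights maximize $Q$]\label{prop:Q}
For $3\le n\le6$, there is $c>0$ such that
$$
Q(a)\le A_n\bar a^2-c\sum_j(a_j-\bar a)^2\qquad(a\in\mathbb R^n).
$$
\end{proposition}

\subsection{Fourier coefficients on a parallel}
Fix $0<\phi<\pi/2$. The functions $\mu_0$ and $\mu_1$ have period $\pi$ in $\theta$. Along the parallel, $m_j\,d\theta=d\alpha_j/n$ by \eqref{eq:alpha}. Hence, for $l=0,1$,
\begin{equation}\label{eq:fourier}
\frac1\pi\int_0^\pi\mu_l\,e^{-2ik\theta}d\theta=\hat a_k\,c_l(k),\qquad
c_l(k)=\frac1\pi\int_0^\pi e^{2il\alpha-2ik\Theta(\alpha)}d\alpha .
\end{equation}
Since $\Theta$ is odd, $c_l(k)$ is real and $c_0(-k)=c_0(k)$. Also $c_0(0)=1$.

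\begin{lemma}[Coefficients]\label{lem:coeff}
Let $n\ge3$, $k\ge1$ and $s=2k/n$. Then
\begin{align}
|c_0(k)|&\le\frac{|\sin\pi s|}{\pi s}\,b^k,\label{eq:c0}\\
|c_1(k)|&\ge\frac{\sin\pi s}{\pi(1-s)}\,b^{k-1}\qquad\text{if }s<1,\label{eq:c1}\\
c_1(1)^2&\ge1-2(1-2/n)^2(b^2+0.645\,b^4).\label{eq:c11}
\end{align}
\end{lemma}

\begin{proof}
Put $p=k-s>0$. On the closed unit disc slit along $[-b,0]$, the function $M(w)/w$ has a logarithm vanishing at $w=1$. Using this branch, let $G(w)=w^k(M(w)/w)^p$. Then $G(e^{2i\alpha})=e^{2ik\Theta(\alpha)}$, and so
$$
c_l(k)=\frac1{2\pi i}\int_{|w|=1}G(w)\frac{dw}{w^{l+1}} .
$$
At a point $w=-x$ of the slit, the two boundary values of $G$ are $(-1)^ke^{\pm i\pi p}x^sy^p$, where $y=(b-x)/(1-bx)\in[0,b]$. Shrinking the contour to the slit, we get
$$
|c_0(k)|=\frac{|\sin\pi s|}{\pi}\int_0^bx^{s-1}y^p\,dx\le\frac{|\sin\pi s|}{\pi s}\,b^{s+p}.
$$
This is \eqref{eq:c0}.

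Next, $G'/G=s/w+pM'/M$. Integrating $d(G/w)$ over the unit circle gives
$$
(1-s)c_1(k)=\frac p{2\pi i}\int_{|w|=1}G\,\frac{M'}{M}\,\frac{dw}{w}.
$$
The singularities at the ends of the slit are integrable, and we may again shrink the contour. For $s<1$, we obtain
$$
(1-s)|c_1(k)|=\frac{\sin\pi s}{\pi}\int_0^bx^{s-1}\Bigl|\frac{d(y^p)}{dx}\Bigr|\,dx\ge\frac{\sin\pi s}{\pi}\,b^{s-1}b^p ,
$$
which is \eqref{eq:c1}.

Finally, $c_1(1)$ is the mean of $\cos\bigl(2(1-2/n)(\psi-\alpha)\bigr)$. By \eqref{eq:psi}, the mean of $(\psi-\alpha)^2$ is $\frac12\sum_{m\ge1}b^{2m}/m^2$. Using $\cos x\ge1-x^2/2$ and $\pi^2/6-1<0.645$, we get
$$
c_1(1)\ge1-(1-2/n)^2(b^2+0.645\,b^4).
$$
Now \eqref{eq:c11} follows from $x^2\ge2x-1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Q}}
\subsubsection{Reduction to finitely many inequalities}
For $0<k<n$, put $k^*=\min\{k,n-k\}$. By \eqref{eq:c0}, $c_0$ vanishes at the nonzero multiples of $n$. Moreover, with $s=2k/n$,
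$$
\sum_{m\in\mathbb Z}c_0(k+mn)^2\le b^{2k^*}\sum_{m\in\mathbb Z}\frac{\sin^2\pi s}{\pi^2(s+2m)^2}=b^{2k^*}\cos^2\frac{\pi k}n .
$$
We apply Parseval's identity to \eqref{eq:fourier}, keeping only the frequencies $1\le k\le n/2$ of $\mu_1$. The mean of $\mu_0^2-\frac12|\mu_1|^2$ on the parallel is then at most
$$
\bar a^2+\sum_{k=1}^{n-1}|\hat a_k|^2\Bigl(b^{2k^*}\cos^2\frac{\pi k}n-\frac14c_1(k^*)^2\Bigr).
$$
The area element of the cap is $\nu(\nu-1+t)\,dt\,d\theta$.

On $C_j$, the integrand of $Q$ is $\frac14(a_j+a_{j+1})^2-\frac18(a_j-a_{j+1})^2$. Hence the corners contribute exactly
$$
2n\Bigl(1-\frac\pi4\Bigr)\sum_{k=0}^{n-1}|\hat a_k|^2\Bigl(\cos^2\frac{\pi k}n-\frac12\sin^2\frac{\pi k}n\Bigr).
$$
Altogether, we have
\begin{equation}\label{eq:Qq}
Q(a)\le A_n\bar a^2+\pi n\sum_{k=1}^{n-1}q_{k^*}|\hat a_k|^2,
\end{equation}
where
$$
q_k=I_{2k}\cos^2\frac{\pi k}n+\kappa\Bigl(\cos^2\frac{\pi k}n-\frac12\sin^2\frac{\pi k}n\Bigr)-\frac14\int_0^1c_1(k)^2(\nu-1+t)\,dt,
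$$
$$
I_m=\int_0^1b^m(\nu-1+t)\,dt,\qquad\kappa=\frac2\pi-\frac12=0.13661\ldots .
$$
Since $\sum_j(a_j-\bar a)^2=n\sum_{k=1}^{n-1}|\hat a_k|^2$, it suffices to show that $q_k<0$ for $1\le k\le n/2$.

\subsubsection{Verification}
Writing $b=2/(1+t)-1$, we find $I_0=\nu-\frac12$ and
\begin{align*}
I_2&=(\nu-2)(3-4\log2)+4\log2-\tfrac52,\\
I_4&=(\nu-2)\bigl(\tfrac{17}3-8\log2\bigr)+24\log2-\tfrac{33}2 .
\end{align*}
By \eqref{eq:c11},
$$
q_1\le I_2\cos^2\frac\pi n+\kappa\Bigl(\cos^2\frac\pi n-\frac12\sin^2\frac\pi n\Bigr)-\frac{I_0}4+\frac12\Bigl(1-\frac2n\Bigr)^2(I_2+0.645\,I_4).
$$
The following table lists $I_2$ and $I_4$, rounded to four decimals, and the resulting bounds.
$$
\begin{array}{c|cccc}
n&3&4&5&6\\\hline
I_2&0.1589&0.2726&0.3863&0.5000\\
I_4&0.0748&0.1355&0.1963&0.2570\\
q_1&<-0.21&<-0.15&<-0.08&<-0.016
\end{array}
$$

If $n$ is even and $k=n/2$, then $q_k\le-\kappa/2$. Two cases remain. For $n=5$ and $k=2$, we discard the integral and use $\cos^2(2\pi/5)<0.1$ to get
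$$
q_2<0.1\,I_4-0.35\,\kappa<0 .
$$
For $n=6$ and $k=2$, \eqref{eq:c1} gives $c_1(2)^2\ge27b^2/(4\pi^2)$, and hence
$$
q_2\le\frac{I_4}4-\frac\kappa8-\frac{27}{16\pi^2}I_2<0.065-0.017-0.085<0 .
$$
This proves Proposition \ref{prop:Q}. \qed

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm:main}: The inequality}
Let $\eta>0$, and take $a$ and $F$ as in Proposition \ref{prop:degree}. We combine Lemma \ref{lem:length} with the Cauchy--Schwarz inequality, Lemma \ref{lem:energy} and Proposition \ref{prop:Q}. This gives
\begin{equation}\label{eq:final}
n^2\bar a^2\,\ell(P)^2\le\area(P)\Bigl(A_n\bar a^2-c\sum_j(a_j-\bar a)^2+\frac{\eta^2}2A_n\Bigr).
\end{equation}
Since $\bar a\ge1/2$, we deduce that $n^2\ell(P)^2\le(1+2\eta^2)A_n\area(P)$. Letting $\eta\to0$ and using \eqref{eq:area}, we obtain \eqref{eq:main}.

\subsection{Proof of Theorem \ref{thm:main}: The case of equality}
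By Lemma \ref{lem:bands} and \eqref{eq:area}, equality holds for $P_n$.

Conversely, suppose that $n^2\ell(P)^2=A_n\area(P)$. Then \eqref{eq:final} gives $a_j-\bar a=O(\eta)$ as $\eta\to0$. For small $\eta$, all the weights are positive, and so $F(S_j)=T_j$ for all $j$. In the notation of the proof of Proposition \ref{prop:degree}, this means that $\tau_j=v_{j+1}(a)-v_j(a)$. By Lemma \ref{lem:moments}, $\mu_1=O(\eta)$ and $\mu_0=\bar a+O(\eta)$ uniformly. Thus $g_a\to g_0$, and in the limit the $\tau_j$ are the arc lengths of the uniformization of $(P_n,g_0)$. Hence there is a map $F$ adapted to $a=(1,\dots,1)$.

For this map, Lemmas \ref{lem:length} and \ref{lem:moments} give
$$
n\,\ell(P)\le\int_{P_n}\sqrt J\,dA\le\sqrt{A_n\area(P)}=n\,\ell(P).
$$
Therefore $J$ is constant almost everywhere. Since $F^*g=Jg_0$, the Sobolev maps $F$ and $F^{-1}$ are Lipschitz with constants $J^{1/2}$ and $J^{-1/2}$. Thus $F$ is a homothety. \qed

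\subsection{Proof of Theorem \ref{thm:collapse}}
Since $n\ge3$, we can write $2n=d_1+d_2+d_3$ with integers $2\le d_i\le n-1$. Take an equilateral triangle of side $\epsilon$, and attach a rectangle of length $1$ and width $\epsilon$ to each edge. The resulting Y-shaped domain $P$ has area $3\epsilon+\sqrt3\,\epsilon^2/4$. Its boundary consists of three ends of length $\epsilon$, alternating with three V-shaped arcs. We declare each V-shaped arc to be one side, and we divide the $i$-th end into $d_i-1$ sides. This makes $P$ a $2n$-gon.

Among the sides in the $i$-th end and the two V-shaped arcs adjacent to it, indices differ by at most $d_i<n$. So no two of these sides are opposite. In particular, no two V-shaped arcs are opposite. It follows that in every opposite pair, one side lies in an end, and the other lies in a different end or is the V-shaped arc not adjacent to that end. Any path between them runs the full length of a rectangle. Hence $\ell(P)\ge1$, while $\area(P)\to0$ as $\epsilon\to0$. \qed

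\end{document}
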